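\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Strong Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}

\title{Faces of pseudoeffective cones on varieties of small complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the Strong Conjecture of Debarre, Jiang and Voisin, for cycles of every dimension, on projective varieties with a reductive group action of complexity at most three. More generally, on such a variety every face of a pseudoeffective cone cut out by products of semiample divisors is the closure of its effective classes. This stronger statement fails in complexity four. In arbitrary complexity we reduce the conjecture to the spaces of orbits, and prove it for surface classes when the fixed locus has dimension at most three. In complexity one all the cones are rational polyhedral, and in complexity two this fails even for a Mori dream space.
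\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive complex group with Borel subgroup $B$. The complexity of a $G$-variety $X$ is the codimension of a general $B$-orbit. When $G$ is a torus this is the usual complexity of a $T$-variety. In complexity zero the pseudoeffective cones $\Eff_k(X)$ are spanned by finitely many orbit closures \cite{Hir}, \cite{FMSS}. N{\o}dland \cite{Nod}, extending work of Scott on curves \cite{Scott}, showed that they are still rational polyhedral for $T$-varieties of complexity one.

From complexity two onwards the cones can have boundary classes which are only limits of effective classes. One then wants to know how much geometry such a limit retains. Debarre, Jiang and Voisin \cite{DJV} made the following prediction. We say that a morphism $\pi$ contracts a subvariety $Z$ if $\dim \pi(Z)<\dim Z$.

\begin{conjecture}
Let $\pi:X\to Y$ be a morphism of projective varieties and let $\alpha\in\Eff_k(X)$ satisfy $\pi_\ast\alpha=0$. Then $\alpha$ lies in the closed cone generated by the $k$-dimensional subvarieties contracted by $\pi$.
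\end{conjecture}

They proved this for curves and divisors. Fulger and Lehmann \cite{FLfaces} obtained further cases, among them fourfolds mapping onto threefolds. They also noted that the conjecture is trivial when every pseudoeffective class is effective, as on toric and spherical varieties. Our first main result covers cycles of all dimensions, on varieties of unbounded dimension whose cones need not be polyhedral.

\begin{theorem}\label{theorem:main}
Let $X$ be a projective $G$-variety of complexity at most three and let $k\geq 1$.
\begin{enumerate}
\item The Strong Conjecture holds for $k$-cycles and every morphism from $X$ to a projective variety.
\item Let $\theta$ be a finite sum of products $L_1\cdots L_k$ of semiample divisors on $X$. Then the face $\{\alpha\in\Eff_k(X)\mid \theta\cdot\alpha=0\}$ is the closed cone generated by the subvarieties $Z$ with $\theta\cdot[Z]=0$.
\end{enumerate}
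Statement (2) is false in complexity four, already for $k=2$.
\end{theorem}

Statement (2) allows one to treat several morphisms at once, and to prescribe by how much each of them lowers the dimension.

Our second main result has no restriction on the complexity. Let $B$ be any connected solvable linear algebraic group acting on $X$. We write $X_m$ for the closed subset formed by the orbits of dimension at most $m$. The modality of the action is the maximum, over all invariant subvarieties $W$, of the codimension in $W$ of a general orbit of $W$.

\begin{theorem}\label{theorem:general}
Let $B$ act on a projective variety $X$.
\begin{enumerate}
\item If the modality is at most $c$ and the Strong Conjecture holds on smooth projective varieties of dimension at most $c$, then it holds on $X$.
\item If $\dim X_{k-2}\leq k+1$, then the Strong Conjecture holds for $k$-cycles on $X$. In particular it holds for surface classes whenever the fixed locus has dimension at most three.
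\end{enumerate}
\end{theorem}

For instance, the conjecture holds for surface classes on every component of every Hilbert scheme of projective space. We do not settle the conjecture for general varieties. What (1) shows is that a group action creates no counterexamples beyond those coming from varieties of dimension at most the modality.

We also determine how far polyhedrality extends for reductive groups.

\begin{theorem}\label{theorem:polyhedral}
Let $X$ be a projective $G$-variety of complexity at most one. Then the monoid of effective $k$-cycles modulo algebraic equivalence is finitely generated, and $\Eff_k(X)$ is rational polyhedral. On the other hand, there is a smooth weak Fano fourfold with an action of $SO_3$ of complexity two whose cone $\Eff_2$ is not polyhedral.
\end{theorem}

The first half is proved by the induction used in \cite{Nod}, combined with a theorem of Vinberg. The second half should be compared with \cite[Example 6.10]{DELV}, where a K3 surface is also used to produce a Mori dream space with a non-polyhedral cone of surfaces.

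We briefly describe the proof of the first two theorems. An extremal class is a limit of irreducible invariant subvarieties, and we may assume that these are Zariski dense in some invariant subvariety $W$. They are then swept out by orbits, so they come from subvarieties of a compactified orbit space $Q$ of $W$. The difficulty is that numerical conditions on $X$ do not translate directly to $Q$, since the orbit closures break up over the boundary of $Q$. We show that they do translate along dense sequences, by an inequality which holds off a fixed closed subset. We then solve the problem on $Q$ and sweep the solution back to $X$.

\section{Preliminaries on cones and group actions}\label{section:preliminaries}

Varieties are irreducible, reduced and defined over $\C$, and subvarieties are closed. For a projective variety $X$ we denote by $N_k(X)$ the real vector space of $k$-cycles modulo numerical equivalence \cite[Chapter 19]{Fulton}. The letter $H$ always denotes a very ample divisor on $X$. We use two facts from \cite{FL}.
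\begin{itemize}
\item The degree $H^k\cdot\alpha$ is positive on $\Eff_k(X)\setminus\{0\}$. Thus pseudoeffective classes of bounded degree form a bounded set, and every closed subcone of $\Eff_k(X)$ is generated by its extremal rays.
\item Flat pullback from a smooth projective variety is well defined on numerical classes.
\end{itemize}

\begin{definition}
A \emph{constraint} for $k$-cycles on $X$ is a pair $(\pi,s)$, where $\pi$ is a morphism from $X$ to a projective variety and $1\leq s\leq k$. Let $A$ be the pullback by $\pi$ of a very ample divisor. A class $\alpha\in\Eff_k(X)$ \emph{satisfies} the constraint if
\[ A^sH^{k-s}\cdot\alpha=0. \]
\end{definition}

Products of nef divisors are non-negative on $\Eff_k(X)$, so this does not depend on the choice of $A$ and $H$. A subvariety $Z$ satisfies $(\pi,s)$ if and only if $\dim\pi(Z)<s$. A pseudoeffective class $\alpha$ satisfies $(\pi,k)$ if and only if $\pi_\ast\alpha=0$. Nothing changes if $\pi$ is replaced by the connected part of its Stein factorization.

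For a finite set $\Pi$ of constraints, let $F_k(\Pi)$ be the face of $\Eff_k(X)$ consisting of the classes which satisfy all of them. Let $C_k(\Pi)\subset F_k(\Pi)$ be the closed cone generated by the subvarieties which satisfy all of them. Every effective class in $F_k(\Pi)$ lies in $C_k(\Pi)$. The Strong Conjecture says that $F_k(\Pi)=C_k(\Pi)$ when $\Pi=\{(\pi,k)\}$.

\begin{theorem}[Debarre--Jiang--Voisin \cite{DJV}; see {\cite[Section 3]{FLfaces}} for the numerical setting]\label{theorem:DJV}
The Strong Conjecture holds for curve classes and for divisor classes on smooth projective varieties.
\end{theorem}

A sequence $(Z_i)$ of subvarieties of a variety $W$ is \emph{generic in $W$} if every proper closed subset of $W$ contains $Z_i$ for only finitely many $i$. The next lemma is standard.

\begin{lemma}\label{lemma:extremal}
Let $\mathcal{Z}$ be a set of $k$-dimensional subvarieties of $X$, and let $\alpha$ span an extremal ray of the closed cone they generate. Then $\alpha=\lim t_i[Z_i]$, where $t_i>0$, $Z_i\in\mathcal{Z}$, and $(Z_i)$ is generic in some subvariety $W$ of $X$.
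\end{lemma}
\begin{proof}
The closure $K$ of the set of classes $[Z]/(H^k\cdot Z)$, $Z\in\mathcal{Z}$, is compact. Its convex hull is a compact base of the cone, and the extreme points of the convex hull lie in $K$. This gives a sequence with $\alpha=\lim t_i[Z_i]$. Let $W$ be minimal among the closed subsets containing infinitely many terms. Then $W$ is irreducible, and the terms contained in $W$ form a generic sequence.
\end{proof}

Let now $B$ be a connected solvable linear algebraic group acting on the projective variety $X$. We need four classical results.

\begin{enumerate}
\item[(A)] Every effective cycle is algebraically equivalent to an effective sum of invariant subvarieties \cite{Hir}, \cite{FMSS}. This is Borel's fixed point theorem, applied to an orbit closure in the Hilbert scheme.
\item[(B)] Every invariant subvariety $W$ has a dense invariant open subset $W^\circ$ with a geometric quotient $W^\circ\to Q^\circ$ \cite{Ros}.
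\item[(C)] If $\pi:X\to Y$ is proper and $\pi_\ast\OO_X=\OO_Y$, then $B$ acts on $Y$ so that $\pi$ is equivariant. This is Blanchard's lemma \cite[Proposition 4.2.1]{BSU}.
\item[(D)] If $B$ is a Borel subgroup of a connected reductive group $G$ acting on $X$, then the modality of the $B$-action equals the complexity of $X$ \cite{Vin}.
\end{enumerate}

\section{Families of subvarieties}\label{section:families}

Let $W$ be a subvariety of $X$. Let $\rho:W^\circ\to Q^\circ$ be a dominant morphism from a dense open subset of $W$, whose general fiber is irreducible of dimension $m$. After shrinking $Q^\circ$, and $W^\circ$ accordingly, we may assume that $Q^\circ$ is smooth and quasi-projective and that the closures of the fibers form a flat family of subvarieties of $W$.

Choose a smooth projective compactification $Q$ of $Q^\circ$ to which the map to the Hilbert scheme of $W$ extends. Let $U\subset W\times Q$ be the resulting family, with projections
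\[ p:U\to W,\qquad q:U\to Q. \]
Then $U$ is a variety, $p$ is birational, and $q$ is flat with fibers $U_y$ of pure dimension $m$. We call $(U,Q)$ a \emph{model} of $\rho$. We are free to replace $Q$ by any smooth projective compactification dominating it. Divisors on $X$ and their pullbacks to $U$ are denoted by the same letter.

Set $j=k-m$ and
\[ \Phi=p_\ast q^\ast:N_j(Q)\to N_k(X). \]
Suppose that $Z\subset W$ is a $k$-dimensional subvariety such that $Z\cap W^\circ$ is a non-empty union of fibers of $\rho$. Let $V$ be the closure of $\rho(Z\cap W^\circ)$ in $Q$. By flatness every component of $q^{-1}(V)$ dominates $V$. Thus $q^{-1}(V)$ is irreducible, generically reduced and birational to $Z$, and $[Z]=\Phi[V]$. If a sequence of such subvarieties $Z_i$ is generic in $W$, then the corresponding sequence $V_i$ is generic in $Q$.

\begin{lemma}\label{lemma:comparison}
Let $\pi:U\to\p^N$ and $\varphi:Q\to\p^{N'}$ be morphisms, and set $A=\pi^\ast\OO(1)$ and $M=\varphi^\ast\OO(1)$. Assume that $\varphi\circ q=\psi\circ\pi$ for a rational map $\psi$ on $\pi(U)$. Then there are an integer $c>0$ and a proper closed subset $Q_0\subset Q$ such that
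\[ q^\ast M\cdot D_2\cdots D_k\cdot q^\ast[V]\ \leq\ c\,A\cdot D_2\cdots D_k\cdot q^\ast[V] \]
for all nef divisors $D_2,\ldots,D_k$ on $U$ and all $j$-dimensional subvarieties $V\not\subset Q_0$.
\end{lemma}
\begin{proof}
Write $\psi$ using forms of some degree $c>0$. They pull back to sections $f_a$ of $cA$, not all zero. The coordinates of $\p^{N'}$ pull back to sections $g_a$ of $q^\ast M$ without common zeros, and $f_ag_b=f_bg_a$. Hence the quotients $f_a/g_a$ glue to a non-zero section of $cA-q^\ast M$. Let $E$ be its divisor.

Let $Q_0$ be the set of $y$ such that $E\cap U_y$ has dimension $m$. It is closed, and it is a proper subset because $\dim E<\dim U$. If $V\not\subset Q_0$, then no component of $q^{-1}(V)$ lies in $E$. Thus $E\cdot q^\ast[V]$ is effective, which gives the inequality.
\end{proof}

\begin{lemma}\label{lemma:limit}
Let $(V_i)$ be generic in $Q$ and suppose that $\alpha=\lim t_i\Phi[V_i]$ with $t_i>0$. Then a subsequence of $t_i[V_i]$ converges to a class $\beta\in\Eff_j(Q)$ with $\Phi(\beta)=\alpha$.
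\end{lemma}
\begin{proof}
Let $M_0$ be very ample on $Q$. Since $p$ is birational, Lemma \ref{lemma:comparison} applies to the pair $H,M_0$. Using it $j$ times we get, for large $i$,
\[ (M_0^j\cdot V_i)(H^m\cdot U_y)\leq c^j\,H^k\cdot\Phi[V_i]. \]
The number $H^m\cdot U_y$ is positive and independent of $y$. Thus the classes $t_i[V_i]$ have bounded degree.
\end{proof}

As a first application we extend Theorem \ref{theorem:DJV}, in low dimension, to arbitrary sets of constraints.

\begin{proposition}\label{proposition:threefolds}
Let $X$ be a smooth projective variety of dimension at most three. Then $F_k(\Pi)=C_k(\Pi)$ for all $k$ and all finite sets of constraints $\Pi$.
\end{proposition}
\begin{proof}
The cases $k=0$ and $k=\dim X$ are trivial. For $k=1$ we apply Theorem \ref{theorem:DJV} to the product of the morphisms in $\Pi$. So let $k=2$ and $\dim X=3$. We may omit the constraints $(\pi,s)$ with $\dim\pi(X)<s$, since every class satisfies them, and we may assume that some constraint remains. Let $\alpha$ span an extremal ray of $F_2(\Pi)$, and hence of $\Eff_2(X)$.

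Suppose first that $\Pi$ contains a constraint $(\pi,1)$. Write $\alpha=\lim t_i[Z_i]$ with $(Z_i)$ generic in $W$. If $W$ is a surface, then $\alpha$ is effective and we are done. Otherwise we may take the $Z_i$ pairwise distinct, so that $\alpha^2\cdot H\geq0$. By the Hodge index theorem the form $(x,y)\mapsto x\cdot y\cdot H$ on $N^1(X)$ is non-degenerate with exactly one positive eigenvalue. The non-zero classes $\alpha$ and $A$ lie in its closed positive cone and are orthogonal. Hence they are proportional, and again $\alpha$ is effective.

Suppose now that all constraints have $s=2$, and choose one of them, $(\pi_1,2)$. By Theorem \ref{theorem:DJV} and Lemma \ref{lemma:extremal} we have $\alpha=\lim t_i[Z_i]$, where the $Z_i$ are contracted by $\pi_1$ and generic in some $W$. As before we may assume that $W=X$. Then $\pi_1$ is not generically finite, so its image is a surface. After Stein factorization its general fiber is an irreducible curve. Take a model $(U,Q)$ of this fibration. For large $i$ the set $Z_i\cap W^\circ$ is a non-empty union of fibers. Hence Lemma \ref{lemma:limit} gives $\alpha=\Phi(\beta)$ with $\beta\in\Eff_1(Q)$.

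For each $(\pi,2)\in\Pi$ consider the divisor class $L_\pi=q_\ast(A^2\cdot[U])$ on the smooth surface $Q$. It is base point free. Indeed, given $y\in Q$, two general hyperplanes cut out an effective $1$-cycle on $U$ which misses the curve $U_y$, and its pushforward is an effective divisor missing $y$. By the projection formula,
\[ L_\pi\cdot\gamma=A^2\cdot\Phi(\gamma)\qquad\text{for }\gamma\in N_1(Q). \]
Thus $\beta$ has degree zero on the base point free divisor $L=\sum_\pi L_\pi$. By Theorem \ref{theorem:DJV} it is a limit of effective classes $\gamma$ with $L\cdot\gamma=0$. The classes $\Phi(\gamma)$ are effective and lie in $F_2(\Pi)$, so $\alpha\in C_2(\Pi)$.
\end{proof}

\section{Descent to the space of orbits}\label{section:descent}

The following proposition is the main step. As before, $B$ is a connected solvable linear algebraic group acting on a projective variety $X$.

\begin{proposition}\label{proposition:descent}
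Let $\Pi$ be a finite set of constraints and let $\alpha$ span an extremal ray of $F_k(\Pi)$. Then there exist
\begin{itemize}
\item an invariant subvariety $W$, whose general orbit has some dimension $m\leq k$,
\item a smooth projective variety $Q$ of dimension $\dim W-m$,
\item a set $\overline{\Pi}$ of at most $|\Pi|$ constraints for $j$-cycles on $Q$, where $j=k-m$,
\item a linear map $\Phi:N_j(Q)\to N_k(X)$,
\end{itemize}
such that
\[ \alpha\in\Phi\big(F_j(\overline{\Pi})\big)\qquad\text{and}\qquad\Phi\big(C_j(\overline{\Pi})\big)\subset C_k(\Pi). \]
If all constraints in $\Pi$ have the form $(\pi,k)$, then all constraints in $\overline{\Pi}$ have the form $(\overline{\pi},j)$.
\end{proposition}
\begin{proof}
The class $\alpha$ is extremal in $\Eff_k(X)$, and by (A) this closed cone is generated by invariant subvarieties. By Lemma \ref{lemma:extremal} we can write $\alpha=\lim t_i[Z_i]$, where the $Z_i$ are invariant and generic in a subvariety $W$. Being the closure of their union, $W$ is invariant. Let $W^\circ\to Q^\circ$ be a quotient as in (B).

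By (C) we may assume that every morphism $\pi$ occurring in $\Pi$ is equivariant. For each of them set $W'=\pi(W)$, and let $m'$ be the dimension of a general orbit in $W'$. Choose a model $(U',Q')$ of a quotient of $W'$. After shrinking $Q^\circ$, the morphism $\pi$ induces a morphism $Q^\circ\to Q'$. We choose the model $(U,Q)$ of $W^\circ\to Q^\circ$ so that all of these extend to morphisms $\overline{\pi}:Q\to Q'$.

The map $(w,y)\mapsto(\pi(w),\overline{\pi}(y))$ sends a dense open subset of $U$ into the closed set $U'$, so it sends all of $U$ into $U'$. In other words,
\begin{equation}\label{equation:fibers}
\pi(U_y)\subset U'_{\overline{\pi}(y)}\qquad\text{for every }y\in Q.
\end{equation}
For $y\in Q^\circ$ equality holds, since both sides are the closure of the same orbit. It follows from \eqref{equation:fibers} that
\begin{equation}\label{equation:dimension}
\dim\pi\big(p(q^{-1}V)\big)\leq\dim\overline{\pi}(V)+m'
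\end{equation}
for every subvariety $V$ of $Q$, including those contained in the boundary $Q\setminus Q^\circ$.

For large $i$ the subvariety $Z_i$ meets $W^\circ$, so $m\leq k$ and $[Z_i]=\Phi[V_i]$ for a sequence $(V_i)$ which is generic in $Q$. By Lemma \ref{lemma:limit} we may assume that $t_i[V_i]$ converges to a class $\beta\in\Eff_j(Q)$ with $\Phi(\beta)=\alpha$. In particular $\beta\neq0$.

We now define $\overline{\Pi}$. Fix $(\pi,s)\in\Pi$ and set $a=\max(s-m',0)$. If $a>j$, then by \eqref{equation:dimension} the class $\Phi[V]$ satisfies $(\pi,s)$ for every $j$-dimensional $V$. In this case $(\pi,s)$ contributes nothing to $\overline{\Pi}$.

Suppose that $a\leq j$. Set $s'=s-a=\min(s,m')$, so that
\[ A^sH^{k-s}=A^aH^{j-a}\cdot A^{s'}H^{m-s'}. \]
Let $M_0$ be very ample on $Q$, and let $M$ be the pullback by $\overline{\pi}$ of a very ample divisor on $Q'$. The morphism $\overline{\pi}\circ q$ is the composite of $\pi\circ p$ with the rational quotient map $W'\dashrightarrow Q'$. Hence Lemma \ref{lemma:comparison} applies to the pair $A,M$, as well as to the pair $H,M_0$. We use it $a$ times for the first pair and $j-a$ times for the second. This gives a constant $c$ such that for all large $i$
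\begin{equation}\label{equation:key}
\big(M^aM_0^{j-a}\cdot V_i\big)\big(A^{s'}H^{m-s'}\cdot U_y\big)\ \leq\ c^j\,A^sH^{k-s}\cdot[Z_i].
\end{equation}
The second factor on the left does not depend on $y$. It is positive, because $\dim\pi(U_y)=m'\geq s'$ for $y\in Q^\circ$. Multiplying \eqref{equation:key} by $t_i$ and passing to the limit, we get
\[ M^aM_0^{j-a}\cdot\beta=0. \]
Since $\beta\neq0$, this forces $a\geq1$, so $a=s-m'$. We put the constraint $(\overline{\pi},a)$ in $\overline{\Pi}$. We have just shown that $\beta$ satisfies it. Conversely, if a subvariety $V$ satisfies it, then $\Phi[V]$ satisfies $(\pi,s)$ by \eqref{equation:dimension}.

Thus $\beta\in F_j(\overline{\Pi})$. Moreover $\Phi$ maps each generator of $C_j(\overline{\Pi})$ to an effective class in $F_k(\Pi)$, and hence into $C_k(\Pi)$. Finally, if $s=k$ then $a=k-m'\geq k-m=j$, which proves the last assertion.
\end{proof}

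\begin{corollary}\label{corollary:modality}
If the action has modality at most three, then $F_k(\Pi)=C_k(\Pi)$ for all $k$ and all finite sets of constraints $\Pi$.
\end{corollary}
\begin{proof}
Apply Proposition \ref{proposition:descent} to an extremal class $\alpha$ of $F_k(\Pi)$. Then $\dim Q\leq3$, so $F_j(\overline{\Pi})=C_j(\overline{\Pi})$ by Proposition \ref{proposition:threefolds}. Hence $\alpha\in C_k(\Pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:general}]
Apply Proposition \ref{proposition:descent} with $\Pi=\{(\pi,k)\}$. The set $\overline{\Pi}$ is empty or consists of one constraint $(\overline{\pi},j)$. It is therefore enough to know the Strong Conjecture for $j$-cycles on $Q$.

In (1) we have $\dim Q\leq c$, so this holds by assumption. In (2), if $j\leq1$ it is trivial or follows from Theorem \ref{theorem:DJV}. If $j\geq2$, then $m\leq k-2$ and $W\subset X_{k-2}$. Thus $\dim Q\leq k+1-m=j+1$. So $j$-cycles on $Q$ are divisors or multiples of $[Q]$, and we conclude by Theorem \ref{theorem:DJV} again.
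\end{proof}

To pass from constraints to products of semiample divisors we use results of Br\"and\'en and Huh \cite{BH}. If $D_0,\ldots,D_k$ are nef divisors on a $k$-dimensional projective variety, then the polynomial $(\sum x_aD_a)^k$ is Lorentzian. Limits of Lorentzian polynomials are Lorentzian. The support $J$ of a non-zero Lorentzian polynomial of degree $k$ is M-convex. We need only the following consequence of M-convexity. If a vector $v$ of non-negative integers with sum $k$ is not in $J$, then there is a set of indices $I$ such that
\[ \sum_{a\in I}v_a>\max_{u\in J}\sum_{a\in I}u_a. \]

\begin{proof}[Proof of Theorem \ref{theorem:main}]
By (D) the Borel subgroup acts with modality at most three, so (1) follows from Corollary \ref{corollary:modality}.

For (2), let $\alpha$ span an extremal ray of the face, and let $L_1\cdots L_k$ be one of the summands of $\theta$. By Lemma \ref{lemma:extremal}, $\alpha$ is a limit of multiples of irreducible subvarieties. Hence
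\[ (x_0H+x_1L_1+\cdots+x_kL_k)^k\cdot\alpha \]
is a non-zero Lorentzian polynomial. Its support does not contain $v=(0,1,\ldots,1)$, so we obtain a set $I$ as above. Since $v_0=0$ we may remove $0$ from $I$. Then every monomial in the support has degree less than $|I|$ in the variables indexed by $I$. Setting $L_I=\sum_{a\in I}L_a$, we get
\[ L_I^{|I|}H^{k-|I|}\cdot\alpha=0. \]
Thus $\alpha$ satisfies the constraint $(\pi_I,|I|)$, where $\pi_I$ is the morphism given by a base point free multiple of $L_I$. Any subvariety $Z$ satisfying this constraint has $L_1\cdots L_k\cdot[Z]=0$, because $L_I-L_a$ is nef for $a\in I$ and $cH-L_a$ is nef for large $c$.

Let $\Pi$ consist of one such constraint for each summand of $\theta$. Then $\alpha\in F_k(\Pi)=C_k(\Pi)$, and the generators of $C_k(\Pi)$ are subvarieties with $\theta\cdot[Z]=0$. The failure in complexity four is Example \ref{example:four} below.
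\end{proof}

\section{Complexity one and two}

\begin{proof}[Proof of the first half of Theorem \ref{theorem:polyhedral}]
By (A) it is enough to show that the $B$-invariant subvarieties of $X$ fall into finitely many algebraic equivalence classes. We prove this for the invariant subvarieties of any invariant subvariety $W$, by induction on $\dim W$.

Take a model $(U,Q)$ of a quotient $W^\circ\to Q^\circ$. By (D) we have $\dim Q\leq1$. So an invariant subvariety meeting $W^\circ$ is either $W$ itself or a fiber $U_y$ with $y\in Q^\circ$, and these fibers are all algebraically equivalent. Every other invariant subvariety lies in one of the finitely many components of $W\setminus W^\circ$. These are invariant and of smaller dimension.
\end{proof}

The second half of Theorem \ref{theorem:polyhedral} is given by a quadric bundle.

\begin{example}\label{example:quadric}
Let $S$ be a projective K3 surface with Picard lattice $\langle2\rangle\oplus\langle-8\rangle\oplus\langle-8\rangle$, which exists by \cite[Corollary 2.9]{Mor}. This lattice does not represent $-2$, since $a^2+1$ is never divisible by $4$. Hence $\Eff_1(S)$ is a circular cone, and a generator $\eta$ of the first summand is ample. All intersection numbers on $S$ are even, so $\eta$ is base point free \cite{SD}. Thus $S$ is a double plane $w^2=f(u_0,u_1,u_2)$ branched along a smooth sextic. Denote the covering involution by $\iota$.

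Let $P=\p(\OO^{\oplus3}\oplus\OO(3))$ over $\p^2$, with tautological class $\xi$, and let $h$ be the pullback of a line. The fiber coordinates $x_1,x_2,x_3$ have class $\xi$, and the fiber coordinate $x_0$ has class $\xi-3h$. Consider the fourfold
\[ X=\{x_2^2-x_1x_3=f(u)x_0^2\}\subset P. \]
It is smooth, and $-K_X=2\xi$ is nef and big. In particular $X$ is a Mori dream space \cite[Corollary 1.3.2]{BCHM}.

The group $SO_3$ of the form $x_2^2-x_1x_3$ acts on $X$. A Borel subgroup $B$ is generated by
\[ (x_1,x_2,x_3)\mapsto(\lambda^{-1}x_1,x_2,\lambda x_3),\qquad (x_1,x_2,x_3)\mapsto(x_1,\,x_2+tx_1,\,x_3+2tx_2+t^2x_1). \]
It acts transitively on the part $x_0x_1\neq0$ of each fiber over $\p^2$, so the complexity is two.

A point $(u,w)\in S$ determines the line $\{x_1=0,\ x_2=wx_0\}$ in the fiber over $u$. These lines form a $\p^1$-bundle over $S$ which maps birationally onto the divisor $\{x_1=0\}$. Let $\Phi:N_1(S)\to N_2(X)$ be the induced map. Then $\Phi(\eta)=\xi h$.

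We list the invariant surfaces. Those meeting $\{x_0x_1\neq0\}$ are the fibers, of class $h^2$. The divisor $\{x_0=0\}$ is the product of $\p^2$ and a conic. Its invariant surfaces are the section $\Sigma=\{x_0=x_1=x_2=0\}$ and the products of a plane curve with the conic, whose classes are multiples of $(\xi-3h)h$. The remaining ones lie in $\{x_1=0\}$ and are swept out by the lines over a curve in $S$. Of all these, only $\Sigma$ has non-zero degree on $h^2$. By (A), the face of $\Eff_2(X)$ on which $h^2$ vanishes is therefore
\[ F=\Phi\big(\Eff_1(S)\big)+\R_{\geq0}\,h^2+\R_{\geq0}\,(\xi h-3h^2). \]

We claim that $\Phi(\gamma)\cdot\Phi(\gamma')=\gamma\cdot\iota_\ast\gamma'$. It is enough to check this for general very ample curves $C$ and $C'$. Move the surface over $C'$ by the element $(x_1,x_2,x_3)\mapsto(x_3,-x_2,x_1)$ of $SO_3$. The two surfaces then meet exactly at the points with $x_1=x_3=0$ over $C\cap\iota(C')$. There we have $w\neq0$, so coordinates on $\p^2$ together with $x_1/x_0$ and $x_3/x_0$ are local coordinates on $X$. In these coordinates the intersection is visibly transversal, which proves the claim.

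Since $h^2\cdot\Phi(\gamma')=0$ for all $\gamma'$, the claim shows that $\Phi$ is injective modulo $\R h^2$. The image of $F$ in $N_2(X)/\R h^2$ is thus isomorphic to the circular cone $\Eff_1(S)$. Hence $\Eff_2(X)$ is not polyhedral.
\end{example}

\section{Examples in higher complexity}

We first show that the bound in Theorem \ref{theorem:main}(2) cannot be improved.

\begin{example}\label{example:four}
Let $S$ be a simple abelian surface with real multiplication. It contains no elliptic curve and has Picard number at least two. Thus there is a non-zero nef class $N$ with $N^2=0$. It is represented by $i\,dz\wedge d\bar z$ for a linear form $z$ on the universal cover.

On $X=S\times S$ consider the projections $\pi_1,\pi_2$ and the sum $\pi_3=\pi_1+\pi_2$. Let $D$ be ample on $S$ and set
\[ \theta=\sum_{a=1}^3(\pi_a^\ast D)^2,\qquad\alpha=\pi_1^\ast N\cdot\pi_2^\ast N. \]
The class $\alpha$ is non-zero and pseudoeffective. Its invariant representative is divisible by $dz_1\wedge dz_2$, where $z_a=z\circ\pi_a$. The invariant representative of $(\pi_a^\ast D)^2$ is divisible by $dz_a$, and $dz_3=dz_1+dz_2$. Hence $\theta\cdot\alpha=0$.

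Suppose that $Z$ is a surface with $\theta\cdot[Z]=0$. It is contracted by $\pi_1$ and $\pi_2$, so it is a product of curves $C_1\times C_2$. It is also contracted by $\pi_3$, so $C_1+C_2$ is a curve. Then $C_1$ is stable under translation by differences of points of $C_2$, and so it is an elliptic curve. This is impossible. Thus the face cut out by $\theta$ is non-zero, but contains no non-zero effective class.

This is an example of complexity four for the trivial group. For $T$-varieties of any larger dimension, take $X\times\p^n$ with the torus acting on $\p^n$. Add to the pullback of $\theta$ the product of the hyperplane class of $\p^n$ with an ample class. The resulting face contains $\alpha\times[\mathrm{pt}]$. A surface in this face would lie in a copy of $X$, so again there is none.
\end{example}

Example \ref{example:four} does not contradict the Strong Conjecture, which concerns one morphism at a time. We end by listing some varieties to which our results apply.

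\begin{example}
By Corollary \ref{corollary:modality} and (D), the Strong Conjecture holds for cycles of all dimensions on the following projective varieties, and on all their equivariant projective birational models:
\begin{enumerate}
\item projectivizations of toric vector bundles of rank at most four;
\item toric bundles over varieties of dimension at most three, for instance projectivizations of sums of line bundles;
\item the Grassmannians $\operatorname{Gr}(2,n)$ for $n\leq6$ and the variety of complete flags in $\C^4$, with the action of the diagonal torus;
\item fourfolds with a non-trivial action of $\C$ or $\C^\ast$.
\end{enumerate}
\end{example}

\begin{example}
Suppose that a torus acts on a projective variety with finitely many fixed points. By Theorem \ref{theorem:general}(2) the Strong Conjecture holds for surface classes, whatever the complexity. This applies to the irreducible components of the Hilbert schemes and Chow varieties of $\p^n$, to Hilbert schemes of points on smooth projective toric surfaces, and to Bott--Samelson varieties. If in addition the one-dimensional orbits form families of dimension at most three, then $\dim X_1\leq4$ and the conjecture also holds for $3$-cycles.
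\end{example}

\end{document}
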